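\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title{Partition relations for triples and arbitrary countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partition relations, non-special trees, idempotent ultrafilters, oscillation}
\subjclass{03E02}

\begin{abstract}
We determine the finite ordered triple systems $F$ such that $P\rightarrow(\alpha,F)^3$ holds for every non-special partial order $P$ and every countable ordinal $\alpha$. In particular, for every $\alpha<\omega_1$, each two-coloring of the triples from $\omega_1$, or from the real line, has either a set of order-type $\alpha$ homogeneous in the first color or four points carrying three triples of the second. The main tool is an idempotent limit operation that is compatible with reflection into a countable elementary submodel.
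\end{abstract}
\maketitle

\section{Introduction}

For a partial order $P$, the relation $P\rightarrow(\alpha,n)^3$ says that whenever the three-element chains of $P$ are colored with $0$ and $1$, there is either a chain of order-type $\alpha$ all of whose triples have color $0$, or a chain of size $n$ all of whose triples have color $1$. We call $P$ {\em non-special} if $P\rightarrow(\omega)^1_\omega$. The basic examples are $\omega_1$ and the real line.

The colorings studied by Todor\v{c}evi\'c \cite{minimal} and Eisworth \cite{eis} show how badly Ramsey's Theorem fails at a successor cardinal when we ask for a homogeneous set of full size. It is natural to ask what survives for shorter sets. For pairs and countable order-types the answer is known: $P\rightarrow(\alpha)^2_k$ for all non-special $P$, all $\alpha<\omega_1$ and all $k<\omega$. This is due to Baumgartner and Hajnal \cite{bh} for linear orders and to Todor\v{c}evi\'c \cite{posets} in general. For triples we have $\omega_1\nrightarrow(\omega+2,\omega)^3$, and the problem, which goes back to Erd\H{o}s and Rado \cite{er}, is whether
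\begin{equation}\label{problem}
P\rightarrow(\alpha,n)^3\quad\text{for all $\alpha<\omega_1$ and $n<\omega$.}
\end{equation}
Milner and Prikry \cite{mp1,mp2} proved $\omega_1\rightarrow(\omega+\omega+1,4)^3$. Jones extended this to all non-special $P$ in \cite{jones08}, and replaced $4$ by an arbitrary $n$ for $P=\omega_1$ in \cite{jones18}.

These theorems keep the finite target complete and restrict $\alpha$. We allow every countable $\alpha$, and determine exactly which finite targets can then be guaranteed.

\begin{defn}
A {\em pattern} is a set $F\subs[n]^3$ for some $n<\omega$, and its members are called {\em edges}. The pattern {\em occurs in color $1$} if there is a chain $p_0<\dots<p_{n-1}$ such that $\{p_i,p_j,p_l\}$ has color $1$ for each edge $\{i,j,l\}$. We write $P\rightarrow(\alpha,F)^3$ if for every coloring, either some chain of order-type $\alpha$ is homogeneous in color $0$ or $F$ occurs in color $1$.
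\end{defn}

\begin{defn}\label{nested}
A pattern $F\subs[n]^3$ is {\em nested} if there are natural numbers $h_0,\dots,h_{n-2}$ such that, with $h(i,j)=\min\{h_k:i\leq k<j\}$,
\begin{enumerate}
\item $h(i,j)>h(j,l)$ for every edge $i<j<l$, and
\item $h(j,l)=h(j,l')$ whenever $i<j<l$ and $i<j<l'$ are both edges.
\end{enumerate}
\end{defn}

For example, if no two edges have the same two least elements, then any strictly decreasing sequence shows that $F$ is nested.

\begin{thm}\label{class}
The following are equivalent for a pattern $F$.
\begin{enumerate}
\item $F$ is nested.
\item $P\rightarrow(\alpha,F)^3$ for every non-special $P$ and every $\alpha<\omega_1$.
\item $P\rightarrow(\omega^\omega+2,F)^3$ for every non-special $P$.
\end{enumerate}
\end{thm}

The substance of the theorem is the implication from (1) to (2). Here is a sample consequence.

\begin{cor}\label{cone}
Let $P$ be $\omega_1$ or the real line, let $c:[P]^3\rightarrow 2$, and let $\alpha<\omega_1$. If no set of order-type $\alpha$ is homogeneous in color $0$, then for every $m<\omega$ there are sets $X<Y$ of size $m$ such that
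\[
c(\{x,x',y\})=1\quad\text{for all distinct $x,x'\in X$ and all $y\in Y$.}
\]
In particular, some four points carry three triples of color $1$.
\end{cor}

Indeed, the pattern in question is nested: take $h_k=1$ for $k<m-1$ and $h_k=0$ otherwise. Theorem~\ref{class} also says something about strong colorings. If $\alpha$ is countable and $c$ witnesses the square-brackets relation $\omega_1\nrightarrow[\alpha]^3_\theta$, then every nested pattern occurs in every color.

We should be clear about what is not proved. The complete pattern $[4]^3$ is not nested, so (\ref{problem}) fails for some non-special $P$, but we do not decide (\ref{problem}) for $\omega_1$ or for the real line. Nor do we settle the questions of \cite{eis} about successors of singular cardinals.

\section{Preliminaries}

We need a little background on three topics: trees, ultrafilters, and indiscernibles.

\medskip
\noindent{\sf Trees}
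\smallskip

A tree is non-special exactly when it is not a countable union of antichains. We use two theorems of Todor\v{c}evi\'c. First, if $P$ is non-special then there is a strictly increasing map from some non-special tree into $P$ \cite{posets}. Second, a function that sends each non-minimal point of a non-special tree to one of its predecessors is constant on a non-special set \cite{stationary}.

\begin{lem}\label{point}
Let $P$ be either $\omega_1$ or a non-special tree with no uncountable chains. Let $\mathfrak{B}$ be an expansion of $\langle H(\chi),\in,<_\chi,P\rangle$ in a countable language, where $<_\chi$ is a well-ordering. Then there are a countable $M\prec\mathfrak{B}$ and a point $p\in P$ such that every $X\in M$ containing $p$ also contains some $q\in M\cap P$ with $q<p$. If $P=\omega_1$, we may take $p=M\cap\omega_1$.
\end{lem}

\begin{proof}
For $\omega_1$ any countable $M$ will do. Otherwise, let $M_p$ be the Skolem hull of the set of predecessors of $p$. If the lemma fails, then each $p$ lies in some $X_p\in M_p$ that contains no predecessor of $p$. For non-minimal $p$, choose $f(p)<p$ so that $X_p$ is in the Skolem hull of $\{q:q\leq f(p)\}$. Then $f$ is constant on a non-special set, and on this set $X_p$ takes only countably many values. Thus $X_q=X_p$ for some $q<p$, a contradiction.
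\end{proof}

\medskip
\noindent{\sf Ultrafilters}
\smallskip

We write $\mathcal{U}(Y)$ for the set of ultrafilters on $Y$ that contain a countable set. A map $f$ sends an ultrafilter $U$ to $f_*U=\{Z:f^{-1}Z\in U\}$. If $\mathcal{D}$ is an ultrafilter on $J$ and each $W^j$ is an ultrafilter on $Y$, then
\[
\lim\nolimits_{\mathcal{D}}W^j=\{Z\subs Y:\{j:Z\in W^j\}\in\mathcal{D}\}.
\]

\medskip
\noindent{\sf Indiscernibles}
\smallskip

The next lemma is the combinatorial part of Morley's omitting types argument \cite{morley}.

\begin{lem}\label{morley}
Let $\kappa$ be infinite, and let $f$ be a function with at most $\kappa$ values, defined on the non-empty finite subsets of $\beth_{\kappa^+}$. Then there is a sequence $\langle v_n:n<\omega\rangle$ such that for every $n$, some infinite $H$ satisfies $f(s)=v_{|s|-1}$ for all $s\subs H$ with $1\leq|s|\leq n$.
\end{lem}

\begin{proof}
Choose the $v_n$ recursively, maintaining that for each $i<\kappa^+$ there is such an $H$ of size at least $\beth_i$. The Erd\H{o}s--Rado Theorem provides a candidate for the next term for each $i$, and one candidate serves for cofinally many $i$.
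\end{proof}

\section{Preliminary results}

Fix $P$ as in Lemma~\ref{point}. Throughout this section, $M$ denotes a countable elementary submodel of a sufficiently large $H(\chi)$.

We shall build homogeneous sets by repeatedly replacing a point with a reflection of itself. A coloring defined from walks can count how many times this has been done, so we want a way of reflecting for which two steps look the same as one. The requirement is modeled on the idempotent ultrafilters in the Galvin--Glazer proof of Hindman's Theorem, and the ultrafilters we use are what model theorists call coheirs. In place of a compact semigroup, we use a very long sequence of reflections and Lemma~\ref{morley}.

\begin{defn}
A {\em space} is a set $Q$ with a map $\hgt:Q\rightarrow P$ and, for each $v\in Q$, a possibly improper filter $\mathcal{F}_v$ on $Q$ such that
\begin{enumerate}
\item $\{w:\hgt(w)<\hgt(v)\}\in\mathcal{F}_v$, and
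\item if $Z\in\mathcal{F}_v$, then $\{w:Z\in\mathcal{F}_w\}\in\mathcal{F}_v$.
\end{enumerate}
A point $v$ {\em reflects into $M$} if the space belongs to $M$ and, for every $X\in M$ with $v\in X$, the set $X\cap M$ meets every member of $\mathcal{F}_v$. When $P=\omega_1$ we also require $\hgt(v)=M\cap\omega_1$.
\end{defn}

We regard $P$ as a space by letting $\mathcal{F}_p$ be generated by the set of predecessors of $p$. Lemma~\ref{point} then provides reflecting points.

\begin{lem}\label{key}
To each space $Q$ we can definably assign a space $Q^+$, a height-preserving map $\pi:Q^+\rightarrow Q$, and ultrafilters $U_v$ on $Q$ for $v\in Q^+$, so that
\begin{enumerate}
\item $\mathcal{F}_{\pi(v)}\subs U_v$;
\item if $Z\in U_v$, then both $\pi^{-1}Z$ and $\{w\in Q^+:Z\in U_w\}$ belong to $\mathcal{F}_v$;
\item if $q\in Q$ reflects into $M$, then so does some $v\in Q^+$ with $\pi(v)=q$.
\end{enumerate}
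\end{lem}

\begin{proof}
We define sets $V_n$ whose members have {\em roots} in $Q$. Let $V_0=Q$, with $\rt(q)=q$. Let $V_{n+1}$ consist of the pairs $u=(q,U)$ such that $q\in Q$, $U\in\mathcal{U}(V_n)$, and $\mathcal{F}_q\subs\rt_*U$. For such a pair put $\rt(u)=q$ and $\ker u=U$. For $U\in\mathcal{U}(V_{n+1})$, define $\Sigma U\in\mathcal{U}(V_n)$ by
\[
Z\in\Sigma U\iff\{u:Z\in\ker u\}\in U.
\]
There are two natural maps $t,d:V_{n+1}\rightarrow V_n$. For $n=0$ both are $\rt$, and for $n>0$ we set
\[
t(q,U)=(q,t_*U)\quad\text{and}\quad d(q,U)=(q,\Sigma U).
\]
Both preserve roots, and $d(q,U)\in V_n$ by clause (2) in the definition of a space. One should picture a member of $V_n$ as a recipe for taking $n$ steps down from its root. The map $t$ omits the last step, and $d$ merges the first two.

Let $Q^+$ be the set of sequences $v=\langle v_n:n<\omega\rangle$ with $v_n\in V_n$ and
\begin{equation}\label{tower}
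t(v_{n+1})=d(v_{n+1})=v_n\quad\text{for all }n.
\end{equation}
Put $\pi(v)=v_0$, $\hgt(v)=\hgt(v_0)$, and $U_v=\ker v_1$. For $Z\subs V_n$ write $[Z]=\{w\in Q^+:w_n\in Z\}$, and let $\mathcal{F}_v$ be generated by the sets $[Z]$ with $Z\in\ker v_{n+1}$ for some $n$. Since $[Z]=[t^{-1}Z]$, these generators are closed under finite intersections. If $Z\in\ker v_{n+1}=\Sigma\ker v_{n+2}$, then
\[
\{w\in Q^+:Z\in\ker w_{n+1}\}\in\mathcal{F}_v.
\]
It follows that $Q^+$ is a space and that (1) and (2) hold.

We turn to (3). A {\em coherent system} on a set $I$ of ordinals is a family of objects $u_s\in V_{|s|-1}$ with a common root, indexed by the non-empty finite $s\subs I$, such that for $|s|\geq2$,
\begin{itemize}
\item $t(u_s)=u_{s'}$, where $s'$ is $s$ without its least element, and
\item $d(u_s)=u_{s''}$, where $s''$ is $s$ without its second largest element.
\end{itemize}
Suppose $q$ reflects into $M$. We claim that every ordinal carries a coherent system with root $q$ such that
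\begin{equation}\label{coheir}
u_s\in X\in M\text{ and }\eta>\max s\ \Longrightarrow\ X\cap M\cap V_{|s|-1}\in\ker u_{s\cup\{\eta\}}.
\end{equation}

The construction is by recursion. Suppose the system has been defined on $\eta$, and put $u_{\{\eta\}}=q$. We must define $u_{s\cup\{\eta\}}$ for non-empty finite $s\subs\eta$, so assume $\eta>0$. Let $J$ be the set of triples $j=(a,\mathcal{X},Z)$, where $a\subs\eta$ is finite and non-empty, $\mathcal{X}\subs M$ is finite, and $Z\in\mathcal{F}_q$. We direct $J$ by enlarging $a$ and $\mathcal{X}$ and shrinking $Z$.

Fix such a $j$, and identify $a$ with its order-type. Consider the coherent systems $\langle w_s\rangle$ on $a$ that agree with $\langle u_s\rangle$ on the finitely many statements
\[
\text{``$u_s\in X$''}\quad\text{and}\quad\text{``$X\cap V_{|s|-2}\in\ker u_s$''}\qquad(s\subs a,\ X\in\mathcal{X}),
\]
the second being considered only for $|s|\geq2$. The set of roots of such systems belongs to $M$ and contains $q$. It therefore contains some $q'\in M\cap Z$ with $Z\in\mathcal{F}_{q'}$, and by elementarity we may choose such a system $\langle w_s\rangle\in M$ with root $q'$. Let $m=\max a$, and for non-empty $s\subs a$ define
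\[
W^j_s=
\begin{cases}
\text{the principal ultrafilter at }w_s&\text{if }m\in s,\\
\ker w_{s\cup\{m\}}&\text{if }m\notin s.
\end{cases}
\]
These ultrafilters have the following properties.
\begin{enumerate}
\item[(a)] $W^j_s$ concentrates on $M$ and on $\rt^{-1}Z$.
\item[(b)] If $u_s\in X\in\mathcal{X}$, then $W^j_s$ concentrates on $X$.
\item[(c)] If $|s|\geq 2$, then $t_*W^j_s=W^j_{s\setminus\{\min s\}}$ and $\Sigma W^j_s=W^j_{s\setminus\{\max s\}}$.
\end{enumerate}
For (a), use the choice of $q'$ and the fact that a kernel lying in $M$ contains a countable set lying in $M$. Property (b) is immediate if $m\in s$, and otherwise it follows from (\ref{coheir}) applied to $s$ and $m$. Property (c) is the coherence of the system at $w_s$ if $m\in s$, and at $w_{s\cup\{m\}}$ if $m\notin s$.

Let $\mathcal{D}$ be an ultrafilter on $J$ containing every set $\{j:j\geq j_0\}$, and define
\[
u_{s\cup\{\eta\}}=(q,\lim\nolimits_{\mathcal{D}}W^j_s).
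\]
This belongs to $V_{|s|}$ by (a), and (\ref{coheir}) follows from (a) and (b). Both $t_*$ and $\Sigma$ commute with ultrafilter limits, so (c) gives coherence. The claim is proved.

All kernels in our system concentrate on the countable set $M$, so there are at most $2^{2^{\aleph_0}}$ possibilities for $u_s$, however long the system is. Lemma~\ref{morley} now yields a sequence $v$ that satisfies (\ref{tower}), has $v_0=q$, and is such that $\ker v_{n+1}$ concentrates on $X\cap M$ whenever $v_n\in X\in M$.

Finally, suppose $v\in X\in M$ and $Z\in\ker v_{n+1}$. The set $X_n=\{w_n:w\in X\cap Q^+\}$ belongs to $M$ and contains $v_n$, so there is some $u\in X_n\cap M\cap Z$. By elementarity $u=w_n$ for some $w\in X\cap Q^+\cap M$, and then $w\in[Z]$. Thus $v$ reflects into $M$.
\end{proof}

We need to take limits of sets that were themselves defined by transfinitely many limits, so we iterate the lemma. Fix a countable limit ordinal $\xi$, and define spaces $Q_\eta$ for $\eta\leq\xi$. Let $Q_0=P$ and $Q_{\eta+1}=Q_\eta^+$. For limit $\zeta$, let $Q_\zeta$ be the inverse limit of the earlier spaces. We write $v\restr\eta$ for the projection of $v$ to $Q_\eta$, and at limit stages we let $\mathcal{F}_v$ be generated by the preimages of members of the filters $\mathcal{F}_{v\restr\eta}$. At every stage, such preimages belong to $\mathcal{F}_v$, by (1) and (2) of Lemma~\ref{key}. It follows at once that each $Q_\zeta$ is a space.

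If $\xi\in M$ and $p\in P$ reflects into $M$, then so does some point of $Q_\xi$. We lift $p$ by Lemma~\ref{key} at successor stages. At limit stages, the last paragraph of its proof applies with $\{w\restr\eta:w\in X\}$ in place of $X_n$.

For $\eta<\xi$ and $Z\subs Q_\eta$, define
\[
LZ=\{v\in Q_{\eta+1}:Z\in U_v\}.
\]
We regard a subset of $Q_\eta$ as a subset of each later space by taking its preimage.

\begin{lem}\label{limit}
The operation $L$ commutes with taking preimages, with complements, and with finite unions. Moreover $LLZ=LZ$, and if $v\in Q_\xi$ lies in $LZ$ then $Z\in\mathcal{F}_v$.
\end{lem}

\begin{proof}
The Boolean assertions hold because each $U_v$ is an ultrafilter. Let $Z\subs Q_\eta$, let $\zeta>\eta$, and suppose $v\in Q_\zeta$ lies in $LZ$. By Lemma~\ref{key}(2), both $Z$ and $LZ$ belong to $\mathcal{F}_v$. By Lemma~\ref{key}(1), they belong to $U_w$ for every $w\in Q_\zeta^+$ projecting to $v$. Applying this to $Z$ and to its complement gives the remaining assertions.
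\end{proof}

\section{The main theorem}

We can now prove the positive half of Theorem~\ref{class}. For $\omega_1$ we obtain closed homogeneous sets, as Schipperus \cite{top} did for pairs.

\begin{thm}\label{main}
Let $P$ be non-special, let $c$ color the three-element chains of $P$ with $0$ and $1$, and let $\alpha<\omega_1$. Then either some chain of order-type $\alpha$ is homogeneous in color $0$, or every nested pattern occurs in color $1$. If $P=\omega_1$, the homogeneous set may be taken closed in its supremum.
\end{thm}

Colorings pull back along strictly increasing maps, so we may assume $P$ is a tree. If it has an uncountable chain, we may assume it is $\omega_1$. The following is in force throughout the section.

\medskip
\noindent{\sf Assumptions}
\begin{itemize}
\item $P$ is as in Lemma~\ref{point}, and $\alpha$ is infinite.
\item $\rho=\alpha\oplus\alpha$, where $\oplus$ is the natural sum, and $\xi=\rho+\omega$.
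\item $\mathfrak{A}$ is $\langle H(\chi),\in,<_\chi\rangle$ with constants for $P$, $c$, and $\langle Q_\eta:\eta\leq\xi\rangle$.
\item For $\beta<\omega_1$, $\mathcal{C}_\beta$ is the set of countable elementary submodels of $(\mathfrak{A},\mathcal{C}_\gamma)_{\gamma<\beta}$.
\end{itemize}

\medskip
\noindent{\sf Relations}
\smallskip

A {\em relation of level $\eta$} is a subset of $Q_\eta\times Q_\eta\times P$, where $\eta<\xi$. As before, we pass to higher levels by taking preimages. Given such an $R$, define three relations of level $\eta+1$:
\begin{align*}
AR(a,b,p)&\iff a\in L\{x:R(x,b,p)\},\\
BR(a,b,p)&\iff b\in L\{x:R(a,x,p)\},\\
DR(a,b,p)&\iff a\in L\{x:R(x,x,p)\}.
\end{align*}
By Lemma~\ref{limit}, these operators preserve finite unions and satisfy $AA=A$, $BB=B$, and $DD=D$. A word in the three letters therefore acts in the same way as its {\em reduction}, obtained by contracting each run of equal letters to a single letter. An {\em alternating} word is a reduced word in $A$ and $B$. We let $S_m$ be the alternating word of length $m\geq1$ that begins with $A$.

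For a relation $T$ of finite level and $\sigma\leq\rho+1$, define
\[
T^{(\sigma)}=T\cup\bigcup_{\tau<\sigma}\bigl(AT^{(\tau)}\cup BT^{(\tau)}\bigr).
\]
These relations increase with $\sigma$ and have level at most $\rho+1$. Our starting point is the relation $E$ of level $0$ given by
\[
E(p,p',p'')\iff p<p'<p''\text{ and }c(\{p,p',p''\})=1.
\]
Every relation we use is obtained from $E$ by these operations, and so belongs to every member of $\mathcal{C}_0$.

\begin{lem}\label{words}
Let $k\geq1$. With $w$ ranging over alternating words, we have
\begin{align}
T^{(\sigma)}&\subs\bigcup_{|w|<k}wT\ \cup\bigcup_{|w|=k}(wT)^{(\sigma)},\label{tail}\\
T^{(\sigma)}&\subs\bigcup_{|w|<k}wT\ \cup\bigcup_{|w|=k}w\bigl(T^{(\sigma)}\bigr).\label{head}
\end{align}
\end{lem}

\begin{proof}
We use induction on $\sigma$. The empty word accounts for $T$. Let $\tau<\sigma$, and apply $X\in\{A,B\}$ to the finite unions that cover $T^{(\tau)}$. If $|w|<k$, then $Xw$ reduces to a word of length at most $k$, so $XwT$ is contained in both right-hand sides. If $|w|=k$, then $X\bigl((wT)^{(\tau)}\bigr)\subs(wT)^{(\sigma)}$, which proves (\ref{tail}). In this case $Xw$ reduces either to $w$ or to a word $w'Y$ with $|w'|=k$ and $Y\in\{A,B\}$. Since $YT^{(\tau)}\subs T^{(\sigma)}$, we obtain (\ref{head}).
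\end{proof}

\medskip
\noindent{\sf Nodes}
\smallskip

A {\em node of rank $\beta$} is a pair $(v,M)$ such that $M\in\mathcal{C}_\beta$ and $v\in Q_\xi$ reflects into $M$. Its height is $\hgt(v)$. A node of rank $\beta$ also has every smaller rank. We write $(v,M)\lhd(v',M')$ if $(v,M)\in M'$ and $\hgt(v)<\hgt(v')$. This relation is transitive, and a {\em configuration} is a finite $\lhd$-chain. When a node $(v,M)$ appears as an argument of a relation, it stands for $v$ in the first two places and for its height in the third.

\begin{lem}\label{insert}
Let $y$ be a node of rank $\beta$ in a configuration, let $\gamma<\beta$, and let $\mathcal{R}$ be a finite set of our relations. We can insert a node $y'$ of rank $\gamma$ immediately below $y$ so that for all $R\in\mathcal{R}$ and all old nodes $a,b,z$,
\begin{equation}\label{lower}
\begin{aligned}
R(y',b,z)&\iff AR(y,b,z),\\
R(a,y',z)&\iff BR(a,y,z),\\
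R(y',y',z)&\iff DR(y,y,z),
\end{aligned}
\end{equation}
and, with $a$ and $b$ ranging over the old nodes below $y$,
\begin{equation}\label{upper}
\begin{aligned}
R(a,b,y')&\iff R(a,b,y),\\
R(a,y',y')&\iff R(a,y,y),\\
R(y',y',y')&\iff R(y,y,y).
\end{aligned}
\end{equation}
If $P=\omega_1$, the height of $y'$ may be taken above any given ordinal less than the height of $y$.
\end{lem}

\begin{proof}
Let $y=(v,M)$. Let $X$ be the set of $v'\in Q_\xi$ such that, for some $M'$, the pair $y'=(v',M')$ is a node of rank $\gamma$ that satisfies (\ref{upper}) and has $a\lhd y'$ for each old $a\lhd y$. If $P=\omega_1$, include the required lower bound on the height. All parameters in this definition lie in $M$, because the right-hand sides of (\ref{upper}) are just finitely many truth values. Since $M\in\mathcal{C}_\beta$, we have $X\in M$. Also $v\in X$, as witnessed by $M$ itself.

By Lemma~\ref{limit}, the set of $v'$ that satisfy (\ref{lower}) and have height below $\hgt(v)$ belongs to $\mathcal{F}_v$. It therefore contains some $v'\in X\cap M$, and by elementarity we can choose the witness $M'$ in $M$.
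\end{proof}

By Lemma~\ref{point} and the preceding section, there is a node $r$ of rank $\rho\cdot\omega$. Fix one. Theorem~\ref{main} follows from the next two lemmas.

\medskip
\noindent{\sf The homogeneous set}

\begin{lem}\label{build}
If $AE^{(\rho)}(r,r,r)$ and $DAE^{(\rho)}(r,r,r)$ both fail, then some chain of order-type $\omega^\alpha+1$ is homogeneous in color $0$. If $P=\omega_1$, it may be taken closed.
\end{lem}

\begin{proof}
We start with $r$, to which we assign the rank $\rk(r)=\alpha$, and apply Lemma~\ref{insert} $\omega$ times. We call $y'$ a {\em child} of $y$, and write $\rk(y')$ for the rank $\gamma$ used to create it. By bookkeeping, we arrange that each node $y$ receives infinitely many children of each rank less than $\rk(y)$. Induction on rank shows that $y$ and its descendants form an interval of order-type $\omega^{\rk(y)}+1$. If $P=\omega_1$, we also make the heights of the children of $y$ cofinal in the height of $y$ whenever $\rk(y)>0$, so that the set of all heights is closed.

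We maintain the following for the nodes constructed so far.
\begin{enumerate}
\item[(i)] If $a\lhd b\unlhd z$, then $E^{(\rk(a)\oplus\rk(b))}(a,b,z)$ fails.
\item[(ii)] If $a\unlhd z$, then $AE^{(\rho)}(a,a,z)$ and $DAE^{(\rho)}(a,a,z)$ both fail.
\end{enumerate}
These hold at the start. When inserting $y'$ below $y$, let $\mathcal{R}$ consist of the finitely many relations that (i) and (ii) mention for the enlarged configuration. The new instances with $z=y'$ follow from (\ref{upper}) and the corresponding instances with $y$ in place of $y'$. For the other new instances we have $y\unlhd z$, and we use (\ref{lower}).

Instance (ii) for $a=y'$ follows from the failure of $DAE^{(\rho)}(y,y,z)$, since $DD=D$. Instance (i) for $a=y'$ and $b=y$ follows from the failure of $AE^{(\rho)}(y,y,z)$. If $a=y'$ and $y\lhd b$, then $\tau=\rk(y')\oplus\rk(b)$ is less than $\rk(y)\oplus\rk(b)$. Hence (i) for $(y,b,z)$ tells us that $AE^{(\tau)}(y,b,z)$ fails, and so $E^{(\tau)}(y',b,z)$ fails. The case $b=y'$ is the same, with $B$ in place of $A$.

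Since $E\subs E^{(\sigma)}$ for every $\sigma$, (i) shows that the set of heights is homogeneous in color $0$.
\end{proof}

\medskip
\noindent{\sf The finite patterns}
\smallskip

In the remaining case we construct finitely many points in installments and control the way the installments interlace. This style of argument is familiar from the work of Larson \cite{larson} and Schipperus \cite{schipperus} on countable partition ordinals.

\begin{lem}\label{find}
Let $C$ be either $D$ or the empty word, and suppose $CAE^{(\rho)}(r,r,r)$ holds. Then every nested pattern occurs in color $1$. If $C$ is empty, then every pattern occurs in color $1$.
\end{lem}

\begin{proof}
Let $F\subs[n]^3$ be the pattern, where $n\geq3$. We place markers $0,\dots,n-1$ on $r$. A {\em move} consists of choosing a node $y$ and a non-empty initial segment of the markers lying on it, inserting $y'$ below $y$ by Lemma~\ref{insert}, and transferring these markers to $y'$. The markers always remain in weakly increasing order. A {\em sweep} is a sequence of $n$ moves in which each marker moves alone, in either increasing or decreasing order. We check at the end of the proof that the ranks do not run out.

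A triple of markers $i<j<l$ {\em satisfies} a relation if the nodes they occupy do. The triple reads a move in which $l$ stays put as the letter $A$, $B$, or $D$, according as it transfers $i$ but not $j$, $j$ but not $i$, or both. It ignores all other moves. By (\ref{lower}) and (\ref{upper}), at each move we can guarantee the following for any finitely many relations $R$.
\begin{quote}
$(*)$ If a triple satisfies $XR$ and reads the move as $X$, then afterwards it satisfies both $R$ and $XR$. If it satisfies $R$ and ignores the move, then it still satisfies $R$.
\end{quote}
The first assertion uses $XX=X$. For the second, note that if $l$ moves from $y$, then each of $i$ and $j$ either moves with it or already lies below $y$. Thus a triple that satisfies $uR$ and goes on to read the word $u$ can be made to satisfy $R$. This remains so if letters are repeated in ways we did not foresee.

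\smallskip
\noindent{\em Case 1: $CS_mE(r,r,r)$ holds for some $m\geq1$.}

If $C$ is empty, then $m\geq2$, since $E(x,r,r)$ always fails. Make $m-1$ sweeps, alternately increasing and decreasing, starting with an increasing one. Every triple reads $(AB)(BA)(AB)\cdots$, which reduces to $S_m$.

If $C=D$, first move the sets $\{0,\dots,n-2\},\{0,\dots,n-3\},\dots,\{0\}$ in this order. Every triple reads a word reducing to $DA$. After $m-1$ sweeps as above, it has read a word reducing to $DS_m$.

In both situations all triples satisfy $E$ at the end, so the heights of the markers are homogeneous in color $1$.

\smallskip
\noindent{\em Case 2: Case 1 fails.}

If $C=D$, fix numbers $h_k$ witnessing that $F$ is nested. If $C$ is empty, let every $h_k$ be $0$. Choose $N$ greater than all the $h_k$. We say that $r$ has depth $0$, and that a move from a node of depth $e$ creates a node of depth $e+1$.

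We first describe a fixed finite {\em schedule} of moves. It has stages $j=0,\dots,n-1$, and stage $j$ has two parts.
\begin{itemize}
\item Marker $j$ moves repeatedly until it reaches depth $N$. On the move to depth $e$, it takes along the markers $l>j$ with $h(j,l)\geq e$.
\item Then, for each $i<j$ such that $i$ and $j$ are the two least elements of an edge, marker $i$ moves alone and then marker $j$ moves alone. We call these two moves the {\em meeting} of $i$ and $j$.
\end{itemize}
The schedule ends with one sweep, whose direction we choose below.

After stage $j$, each marker $l>j$ lies on the node of depth $h(j,l)$ along the path that marker $j$ has followed. This is clear for $j=0$. At the start of a later stage $j$, marker $j$ is at depth $h_{j-1}$, and it shares its node with exactly those $l>j$ for which $h(j,l)\geq h_{j-1}$. These markers end at depth $h(j,l)$. The other markers $l>j$ stay where they are, and for them $h(j,l)=h(j-1,l)$. This proves the assertion and shows that the moves are legal.

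We record two consequences for an edge $i<j<l$. First, the word it reads up to the end of the meeting of $i$ and $j$ reduces to $CS_k$ for some $k\geq1$. Indeed, the move that separates $i$ from $j$ is read as $A$, only $A$ and $B$ can be read after that, and only $D$ can be read before it. The letter $D$ is actually read if and only if $h(i,j)>h(j,l)$. Second, all edges whose two least elements are $i$ and $j$ occupy the same three nodes during this meeting, because they have the same value of $h(j,l)$. From then on they read the same letters.

Let $K$ exceed the total number of scheduled moves. Apply $CA$ to (\ref{tail}), with $T=E$ and $k=K$. Since Case 1 fails, there is an alternating word $w$ of length $K$ such that $CA\bigl((wE)^{(\rho)}\bigr)$ holds at $(r,r,r)$. From now on let $T=wE$. Next apply $CA$ to (\ref{head}), for any $k\geq1$. The first union is again excluded by the failure of Case 1. If $u$ is alternating of length $k$, then $Au$ reduces to $S_k$ or $S_{k+1}$, and in the latter case the last letter can be absorbed into $T^{(\rho+1)}$. We conclude that
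\begin{equation}\label{start}
CS_k\bigl(T^{(\rho+1)}\bigr)(r,r,r)\quad\text{for every }k\geq1.
\end{equation}
Let the final sweep be increasing if $w$ ends in $B$, and decreasing if $w$ ends in $A$.

We now carry out the schedule, but immediately after the meeting of $i$ and $j$ we insert finitely many extra moves, each of marker $i$ alone or marker $j$ alone. An edge with a different pair of least elements either ignores these extra moves or reads them as repetitions of the letter it read at the meeting. By $(*)$, they do it no harm.

By (\ref{start}) and $(*)$, we can ensure that the edges beginning with $i$ and $j$ satisfy $T^{(\rho+1)}$ at the end of their meeting. They occupy the same nodes, so we may treat them as a single triple. If this triple satisfies $T^{(\sigma)}$ but not $T$, then it satisfies $AT^{(\tau)}$ or $BT^{(\tau)}$ for some $\tau<\sigma$. We move $i$ or $j$ accordingly, and it then satisfies $T^{(\tau)}$. After finitely many such moves it satisfies $T=wE$.

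Let $u$ be the reduction of the word that these edges will read in the rest of the schedule. This is an alternating word, shorter than $w$, and it has the same last letter as $w$ by our choice of the final sweep. Hence $w=w'u$ for some $w'$. We make further extra moves of $i$ and $j$ that spell $w'$. The edges now satisfy $uE$, and by $(*)$ they satisfy $E$ when the schedule is complete. At that point the markers occupy distinct nodes, and their heights show that $F$ occurs in color $1$.

\smallskip
It remains to assign ranks, and it is enough to make them decrease from each move to the next. Suppose a scheduled move is followed by $k$ further scheduled moves, and put $\beta_k=(\rho+2)\cdot k$. We give the new node rank $\beta_k+\rho+1$. Among the extra moves that come right after it, one that achieves $T^{(\tau)}$ uses rank $\beta_k+K+\tau$. Those that spell $w'$ use ranks $\beta_k+(K-1),\beta_k+(K-2),\dots$ in turn. These ranks decrease and are less than $\rho\cdot\omega$. The same assignment serves in Case 1, where there are no extra moves.
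\end{proof}

\section{Patterns that are not nested}

We finish the proof of Theorem~\ref{class} with a single coloring that avoids every pattern that is not nested. It uses oscillation in the sense of Todor\v{c}evi\'c \cite{stevobook}. As in Section~5 of \cite{eis}, one numerical invariant tells us what count to look for along a walk.

Let $\mathbb{T}$ be the tree of one-to-one functions from countable ordinals into $\omega$ with co-infinite range, ordered by extension. We write $|t|$ for the domain of $t$.

It is well known that $\mathbb{T}$ is non-special, and we recall the argument. Given antichains $Y_n$, build a strictly increasing sequence $\langle t_n:n<\omega\rangle$, at each step reserving one more number that must stay out of all later ranges. At step $n$, pass through a proper extension of $t_n$ in $Y_n$ that avoids the reserved numbers, if there is one. The union $t$ belongs to $\mathbb{T}$. If $t$ were in $Y_n$, then we would have passed through a member of $Y_n$ below $t$, which is impossible.

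For $s<t$ in $\mathbb{T}$, let $\Delta(s,t)=\min(\ran t\setminus\ran s)$. For $\gamma<|t|$, let
\[
\ell(\gamma,t)=\{t(\eta):\gamma\leq\eta<|t|\text{ and }t(\eta)<t(\zeta)\text{ whenever }\gamma\leq\zeta<\eta\}.
\]
This is the finite set of record lows that we see while walking up from $\gamma$. Given $s<t<u$, consider the disjoint sets
\[
x=\ell(|s|,t)\quad\text{and}\quad y=\{k\in\ell(|t|,u):k>\Delta(s,t)\}.
\]
List $x\cup y$ in increasing order, and let $\osc(s,t,u)$ be the number of maximal runs that lie in $x$ or lie in $y$. We give $\{s,t,u\}$ color $1$ if and only if
\begin{equation}\label{color}
\Delta(s,t)>\Delta(t,u)\quad\text{and}\quad\osc(s,t,u)=\Delta(t,u)+2.
\end{equation}

\begin{prop}\label{negative}
Every pattern that occurs in color $1$ is nested, and every chain of order-type $\omega^\omega+2$ contains a triple of color $1$.
\end{prop}

\begin{proof}
Suppose $F$ occurs on $t_0<\dots<t_{n-1}$, and let $h_k=\Delta(t_k,t_{k+1})$. Then $h(i,j)=\Delta(t_i,t_j)$, so clause (1) of Definition~\ref{nested} holds. Suppose $s<t<u<u'$ and $\Delta(s,t)>\Delta(t,u)$. The records in $\ell(|t|,u')\setminus\ell(|t|,u)$ are less than $\Delta(t,u)$, and so $\osc(s,t,u)=\osc(s,t,u')$. Clause (2) now follows from (\ref{color}).

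Next, take a chain of order-type $\omega^\omega+2$ with largest element $u$. Let $X$ be the set of domains of its first $\omega^\omega$ elements, and let $\delta=\sup X$, so that $\delta<|u|$. Discarding a proper initial segment of $X$ does not change its order-type, so we may assume $u(\eta)>u(\delta)$ whenever $\min X\leq\eta<\delta$. Put $m=\Delta(u\restr\delta,u)$. For $\gamma<\gamma'$ in $X$ we then have
\[
\Delta(u\restr\gamma,u\restr\gamma')>u(\delta)\geq m=\Delta(u\restr\gamma',u).
\]

For $\gamma<\delta$, let $e(\gamma)$ be the increasing enumeration of $\ell(\gamma,u\restr\delta)$. If $\gamma<\gamma'$ are in $X$, then $e(\gamma)$ and $e(\gamma')$ consist of a common initial segment followed, respectively, by the sets $x$ and $y$ attached to the triple $u\restr\gamma<u\restr\gamma'<u$. Here $x$ is non-empty and its least element is below every element of $y$. Thus $e$ embeds $X$ into the Kleene--Brouwer order. Every non-empty proper initial segment of $e(\gamma)$ has the form $e(\eta)$, where $\eta>\gamma$ is the position of its last entry in $u$. Hence the tree of these sequences has no infinite branch.

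For a finite sequence $\sigma$, let $X_\sigma$ be the set of $\gamma\in X$ such that $e(\gamma)$ extends $\sigma$. Say that $\sigma$ is {\em $k$-splitting} if $\otp(X_{\sigma^\frown i})\geq\omega^k$ for infinitely many $i$. If $\otp(X_\sigma)\geq\omega^{k+1}$, then $\sigma$ has a $k$-splitting extension. To see this, take a maximal extension $\tau$ with $\otp(X_\tau)\geq\omega^{k+1}$. Apart from at most one point, $X_\tau$ is the ordered sum of the sets $X_{\tau^\frown i}$. Each of these has order-type less than $\omega^{k+1}$, so infinitely many have order-type at least $\omega^k$.

Start with an $(m+2)$-splitting sequence, and build two extensions of it in $m+2$ steps, working on them alternately. At each step the sequence in hand is $k$-splitting for some $k\geq1$. Append a number larger than all entries used so far in either sequence, keeping order-type at least $\omega^k$. Then extend to a $(k-1)$-splitting sequence or, if this is the last step for that sequence, to $e(\gamma)$ for some $\gamma\in X$. We obtain $\gamma<\gamma'$ in $X$ with
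\[
\osc(u\restr\gamma,u\restr\gamma',u)=m+2,
\]
and this triple has color $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Theorem~\ref{main} shows that (1) implies (2), and (2) trivially implies (3). Applying (3) to the coloring of Proposition~\ref{negative} gives (1).
\end{proof}

\section{Final Comments}

The proof of Theorem~\ref{main} locates the remaining difficulty in the problem of Erd\H{o}s and Rado. Suppose a coloring of $[\omega_1]^3$ has no $n$-element set homogeneous in color $1$. By Lemma~\ref{find}, $AE^{(\rho)}(r,r,r)$ fails, so only $DAE^{(\rho)}(r,r,r)$ can prevent us from building the homogeneous set. In that case, two points lying at different distances above a pair may demand incompatible interlacings of the pair. The coloring of $\mathbb{T}$ exploits exactly this, and it relies on the fact that two points of a chain agree completely about everything below them. We do not know whether the partial agreement supplied by minimal walks on $\omega_1$ can be made to serve instead.

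\begin{question}
Does $\omega_1\rightarrow(\omega^\omega+2,4)^3$ hold?
\end{question}

More generally, one would like a version of Theorem~\ref{class} for each of the classical orders.

\begin{question}
Which patterns $F$ satisfy $\omega_1\rightarrow(\alpha,F)^3$ for every $\alpha<\omega_1$? Is the answer the same for the real line?
\end{question}

\begin{thebibliography}{99}

\bibitem{bh}
J.~Baumgartner and A.~Hajnal.
\newblock A proof (involving Martin's axiom) of a partition relation.
\newblock {\em Fund. Math.}, 78(3):193--203, 1973.

\bibitem{eis}
T.~Eisworth.
\newblock A note on strong negative partition relations.
\newblock {\em Fund. Math.}, 202:97--123, 2009.

\bibitem{er}
P.~Erd\H{o}s and R.~Rado.
\newblock A partition calculus in set theory.
\newblock {\em Bull. Amer. Math. Soc.}, 62:427--489, 1956.

\bibitem{jones08}
A.~L. Jones.
\newblock Partitioning triples and partially ordered sets.
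\newblock {\em Proc. Amer. Math. Soc.}, 136:1823--1830, 2008.

\bibitem{jones18}
A.~L. Jones.
\newblock Even more on partitioning triples of countable ordinals.
\newblock {\em Proc. Amer. Math. Soc.}, 146:3529--3539, 2018.

\bibitem{larson}
J.~A. Larson.
\newblock A short proof of a partition theorem for the ordinal $\omega^\omega$.
\newblock {\em Ann. Math. Logic}, 6:129--145, 1973.

\bibitem{mp1}
E.~C. Milner and K.~Prikry.
\newblock A partition theorem for triples.
\newblock {\em Proc. Amer. Math. Soc.}, 97:488--494, 1986.

\bibitem{mp2}
E.~C. Milner and K.~Prikry.
\newblock A partition relation for triples using a model of Todor\v{c}evi\'c.
\newblock {\em Discrete Math.}, 95:183--191, 1991.

\bibitem{morley}
M.~Morley.
\newblock Omitting classes of elements.
\newblock In {\em The Theory of Models}, pages 265--273. North-Holland, 1965.

\bibitem{schipperus}
R.~Schipperus.
\newblock Countable partition ordinals.
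\newblock {\em Ann. Pure Appl. Logic}, 161:1195--1215, 2010.

\bibitem{top}
R.~Schipperus.
\newblock The topological Baumgartner--Hajnal theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 364:3903--3914, 2012.

\bibitem{stationary}
S.~Todor\v{c}evi\'c.
\newblock Stationary sets, trees and continuums.
\newblock {\em Publ. Inst. Math. (Beograd)}, 29(43):249--262, 1981.

\bibitem{posets}
S.~Todor\v{c}evi\'c.
\newblock Partition relations for partially ordered sets.
\newblock {\em Acta Math.}, 155:1--25, 1985.

\bibitem{minimal}
S.~Todor\v{c}evi\'c.
\newblock Partitioning pairs of countable ordinals.
\newblock {\em Acta Math.}, 159:261--294, 1987.

\bibitem{stevobook}
S.~Todor\v{c}evi\'c.
\newblock {\em Walks on Ordinals and Their Characteristics}, volume 263 of {\em Progress in Mathematics}. Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
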